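\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lo}{\mathfrak l}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\RR}{\mathrm{R}}

\begin{document}
\begin{center}
{\bf\Large The distribution of quandle homotopy invariants of random knots}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine the limiting joint distribution of the quandle homotopy invariants of a random knot, with respect to all finite quandles. This covers the colouring numbers, the quandle cocycle invariants and the finite quotients of the knot group. The limit is given by a formula in group homology, and it is the same for random closed braids and for random plats. The first step is to show that the colourings of a random knot are equidistributed in the second homotopy group of the rack space.
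\end{abstract}

\begin{center}
quandle, rack space, random knot, group homology, Cohen--Lenstra distribution
\end{center}

\section{Introduction.}

A finite quandle $X$ gives several invariants of a knot $K$: the number of $X$-colourings, and its refinements by quandle cocycles \cite{CJKLS}. All of them are specializations of the {\it quandle homotopy invariant} $\Xi_X(K)\in\Z[\Pi_2(X)]$, where $\Pi_2(X)$ is the essential summand of the second homotopy group of the rack space \cite{FRS}. Nosaka \cite{N2} found its topological meaning for connected $X$. Away from the type of $X$, it consists of Eisermann's colouring polynomial \cite{Eis} and a part of a Dijkgraaf--Witten invariant of a cyclic branched cover. An integral model of the rack space has since been constructed \cite{N3}, and the colouring numbers, taken together, are equivalent to the profinite peripheral system \cite{Dar}.

These results do not say which values the invariants usually take, or how the invariants from different quandles are correlated. Computing them for an individual knot is in general intractable \cite{KS}. This paper answers both questions for the two standard models of random knots: the closure of a long random braid on $s$ strands, and the plat closure of a long random braid on $2s$ strands, as $s\to\infty$.

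To state the answer, we attach to $K$ and $n\geq1$ a datum $\D_n(K)=(\Gamma,x,y,\xi)$. Here $\Gamma$ is the smallest quotient of the knot group over $\Z$ that records all homomorphisms whose images have commutator subgroup of order at most $n$. The elements $x$, $y$ and $\xi$ are the images of the meridian, the longitude and the fundamental class.

\begin{thm}[Theorem \ref{main} and Corollary \ref{maincor}]\label{intro1}
Let $X_1,\dots,X_r$ be finite quandles. The joint distribution of $\Xi_{X_1}(K),\dots,\Xi_{X_r}(K)$ for a random knot $K$ converges to a probability distribution, which is the same in both models.

More precisely, these invariants are functions of $\D_n(K)$ for large $n$. For every $n$, the probability that $\D_n(K)$ is isomorphic to a given admissible datum $\D=(\Gamma,x,y,\xi)$ converges to
$$\mu_n(\D)=\frac{|H_2(\Gamma)|}{|H_3(\Gamma)|\,|\Aut(\D)|}\ \prod_V\nu_V(0)\ \prod_{\E}\exp(-\lambda_\E),$$
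and these numbers add up to $1$.
\end{thm}

\noindent
The two products are finite. They run over certain irreducible modules and non-abelian extensions of $\Gamma$, and their factors are given explicitly in \S\ref{s3}. Admissibility consists of finitely many conditions that come from Poincar\'e duality. The source of the formula is the following statement on the homotopy group.

\begin{thm}[Theorem \ref{moments}]\label{intro2}
Let $X$ be a finite connected quandle with associated group $\As(X)$, and let $\zeta\in\Pi_2(X)$. The expected number of generating $X$-colourings of a random knot whose homotopy class is $\zeta$ converges to
$$|[\As(X),\As(X)]|\,/\,|\Pi_2(X)|.$$
\end{thm}

\noindent
In particular, the two parts into which \cite[Theorem 1.1]{N2} splits the homotopy class are independent and uniformly distributed for a typical colouring. As numerical examples (\S\ref{s7}), a random knot is Fox $3$-colourable with probability $0.3609\ldots$, its group maps onto $A_5$ with probability $1-\exp(-7/2)=0.9698\ldots$, and these two events are independent in the limit.

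Next, we compare these theorems with earlier work. Davis and Schlank \cite{DS} studied the mean number of colourings of the closure of a random braid, without requiring it to be a knot. They showed that it is eventually a polynomial in $s$. For closed $3$-manifolds, Dunfield and Thurston \cite{DT} computed the mean number of surjections onto a finite group and found Poisson laws for simple groups. Sawin and Wood \cite{SW} then determined the whole limiting distribution of finite quotients, and Theorem \ref{intro1} is the counterpart of their Theorem 1.2 for knots in $S^3$. We owe to \cite{SW} the plan of refining moments by a fundamental class, the shape of the admissibility conditions, and a parity theorem which we quote in \S\ref{s5}.

Their theorem does not apply to knots, where the ambient manifold is prescribed and the peripheral subgroup enters every count. Two things make the knot case accessible. First, the stabilizer of a colouring in the pure braid group maps onto $\Pi_2(X)$, which gives the moments. Second, after one colouring is fixed, the mean number of its lifts is the order of a single relative homology group (Proposition \ref{relative}), and this is needed only for split abelian extensions and for non-abelian ones. We treat only knots, and we obtain no rate of convergence.

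The paper is arranged as follows. Section \ref{s2} reviews the invariants and defines the models, and Section \ref{s3} states the results. Section \ref{s4} computes the moments. Section \ref{s5} collects preliminaries, and Section \ref{s6} proves the main theorem. Section \ref{s7} gives examples.

\vskip 0.5pc\noindent
{\bf Conventional notation.}
Homology has integral coefficients unless others are shown. We write $G'$ for the commutator subgroup of a group $G$, and $A_G$ for the coinvariants of a $G$-module $A$. For a homomorphism $H\to G$, the groups $H_*(G,H)$ and $H^*(G,H)$ are those of the mapping cylinder of $BH\to BG$. Knots and manifolds are smooth and oriented.

\section{Review of the quandle homotopy invariant, and random knots}\label{s2}

\subsection{Review; quandle homotopy invariant.}

We follow the conventions of \cite[\S2]{N2}. The associated group $\As(X)$ of a quandle $(X,\lhd)$ has generators $e_a$ $(a\in X)$ and relations $e_{a\lhd b}=e_b^{-1}e_ae_b$. It acts on $X$ by $a\cdot e_b=a\lhd b$, and an element that acts trivially is central. If $X$ is finite, then $\As(X)'$ is finite by Schur's theorem. If $X$ is connected, that is, if the action is transitive, then $\As(X)'$ is the kernel of the map $\varepsilon_X:\As(X)\to\Z$ with $e_a\mapsto1$. The type $t_X$ of a finite quandle is the least $t>0$ for which every $e_a^t$ acts trivially.

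For a knot $K$, let $M_K$ be its exterior, $\pi_K$ its group, and $(\mm,\lo)$ a meridian and the preferred longitude. By \cite[Proposition 2.1]{N2}, the $X$-colourings of $K$ correspond to the pairs
\begin{equation}\label{col}
(a\in X,\ f:\pi_K\to\As(X))\quad\text{with}\quad f(\mm)=e_a,\quad a\cdot f(\lo)=a.
\end{equation}
We call a colouring {\it generating} if its colours generate $X$.

The abelian group $\Pi_2(X)$ consists of $X$-coloured links, modulo isotopy, oriented band moves between arcs of the same colour, and births and deaths of split unknots. The sum is split union. This group is finite when $X$ is finite and connected \cite{N1}. The invariant $\Xi_X(K)\in\Z[\Pi_2(X)]$ is the formal sum of the classes of all $X$-colourings of $K$.

\subsection{Peripheral data.}

Put $T=\Z^2=\langle\mm,\lo\rangle$. We identify $BT$ with the boundary of every knot exterior, and write $[T]$ for its fundamental class.

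\begin{defn}
A {\it peripheral group} is a triple $(\Gamma,x,y)$ such that $\Gamma'$ is finite, $\Gamma/\Gamma'\cong\Z$, the element $x$ normally generates $\Gamma$, and $y\in\Gamma'$ commutes with $x$. It receives the map $T\to\Gamma$ with $(\mm,\lo)\mapsto(x,y)$.

A {\it datum} $\D=(\Gamma,x,y,\xi)$ is a peripheral group with a class $\xi\in H_3(\Gamma,T)$ such that $\partial\xi=[T]$.

A {\it realization} of $\D$ by a knot $K$ is a surjection $\rho:\pi_K\to\Gamma$ with $\rho(\mm)=x$, $\rho(\lo)=y$ and $\rho_*[M_K,\partial M_K]=\xi$. We write $\RR_\D(K)$ for the number of realizations.
\end{defn}

Since $\Gamma=\Gamma'\rtimes\langle x\rangle$, the groups $H_2(\Gamma)$ and $H_3(\Gamma)$ are finite. Since $H_3(T)=0$, the possible classes $\xi$ for given $(\Gamma,x,y)$ form a torsor over $H_3(\Gamma)$, if there are any. In particular, there are only finitely many data with $|\Gamma'|$ below a given bound.

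Let $G$ be a finitely generated group with abelianization $\Z$. We denote by $G(n)$ the intersection of all normal subgroups $J$ of $G$ with $J\subset G'$ and $[G':J]\leq n$. There are finitely many such $J$. We say that $G$ is {\it of level $n$} if $G(n)=1$. The quotient $\pi_K/\pi_K(n)$, with the images of $\mm$, $\lo$ and $[M_K,\partial M_K]$, is a datum of level $n$. We denote it by $\D_n(K)$.

\begin{prop}\label{determined}
If $X$ is a finite quandle and $n\geq|\As(X)'|$, then $\Xi_X(K)$ depends only on the isomorphism class of $\D_n(K)$.
\end{prop}

\noindent The proof is given in Appendix \ref{app}.

\subsection{Two models of random knots.}

Let $\beta$ be a product of $\ell$ independent elements chosen uniformly from $\{1,\sigma_i^{\pm1}\}$ in the braid group $B_b$. Consider the following knots (cf. \cite{Ma,IM}).
\begin{itemize}
\item[(I)] $b=s$, and $K_\beta$ is the closure of $\beta$, with all strands directed downwards.
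\item[(II)] $b=2s$, and $K_\beta$ is the plat closure of $\beta$, with the first strand directed downwards.
\end{itemize}
In both models we condition on the event that $K_\beta$ has one component. We write $\PP_s$ and $\EE_s$ for the limits of probabilities and expectations as $\ell\to\infty$. We will see that they exist for the quantities below.

\section{Results on random knots}\label{s3}

\subsection{The moments.}

\begin{thm}\label{moments}
The following hold in both models.
\begin{itemize}
\item[(i)] Let $X$ be a finite connected quandle and $\zeta\in\Pi_2(X)$. The $\EE_s$-expectation of the number of generating colourings of class $\zeta$ tends to $|\As(X)'|/|\Pi_2(X)|$ as $s\to\infty$.
\item[(ii)] For every datum $\D=(\Gamma,x,y,\xi)$, we have $\displaystyle\lim_{s\to\infty}\EE_s(\RR_\D)=|H_2(\Gamma)|/|H_3(\Gamma)|$.
\end{itemize}
In Model {\rm(I)}, both limits are attained for all large $s$.
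\end{thm}

In particular, every datum is realized by some knot. We call a sequence of random knots {\it standard} if the expectation of $\RR_\D$ tends to $|H_2(\Gamma)|/|H_3(\Gamma)|$ for every datum $\D$. There are countably many data, so both models give standard sequences when $\ell$ grows fast enough with $s$. The remaining results use only this property.

\subsection{The lifts of a realization.}

Fix a datum $\D=(\Gamma,x,y,\xi)$. We attach two kinds of numbers to a realization $(K,\rho)$.

By a {\it module} we mean a finite irreducible $\Gamma$-module $V$. We write $p$ for its characteristic, $k$ for the field $\mathrm{End}_\Gamma(V)$, $q$ for $|k|$, and $V^\vee$ for $\mathrm{Hom}(V,\F_p)$. A non-trivial self-dual module has a non-degenerate invariant $k$-valued form of exactly one of three kinds: symmetric with $p$ odd, hermitian, or alternating. It is then called {\it orthogonal}, {\it unitary} or {\it symplectic}. For a non-trivial module $V$, put
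$$r_V=\dim_k\bigl(H^1(\pi_K;V)/H^1(\Gamma;V)\bigr),\qquad z_V=\bigl|\mathrm{Im}\bigl(H_2(V)\to H_2(V\rtimes\Gamma)\bigr)\bigr|.$$
We will see in Lemma \ref{zV} that
\begin{equation}\label{ztable}
z_V=\begin{cases}1&\text{if $V$ is orthogonal or not self-dual,}\\ \sqrt q&\text{if $V$ is unitary,}\\ q&\text{if $V$ is symplectic and $p$ is odd,}\\ 1\text{ or }q&\text{if $V$ is symplectic and $p=2$.}\end{cases}
\end{equation}
We call $V$ {\it special} if $z_V=q$. We call a non-trivial $V$ {\it balanced} if
$$|H^1(\Gamma;V)|=|H^1(\Gamma,T;V^\vee)|\quad\text{and}\quad|H^1(\Gamma;V^\vee)|=|H^1(\Gamma,T;V)|.$$
If $V$ is balanced and special, the parity of $r_V$ is the same for all realizations of $\D$ (Lemma \ref{parity}). We denote it by $\sigma_V\in\{0,1\}$; it can be read off from any one realization.

For balanced $V$, define a probability distribution $\nu_V$ on the integers $r\geq0$ as follows.
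\begin{itemize}
\item If $V$ is not self-dual, then $\nu_V(r)=q^{-r^2}\prod_{j\geq1}(1-q^{-j})\prod_{i=1}^r(1-q^{-i})^{-2}$.
\item If $V$ is self-dual, then $\nu_V(r)$ is proportional to $z_V^r/\prod_{i=1}^r(q^i-1)$. When $V$ is special, $r$ is restricted to $r\equiv\sigma_V\pmod2$.
\end{itemize}
Thus $\nu_V(0)=0$ if $V$ is special and $\sigma_V=1$. In all other cases (see \S\ref{s52}),
$$\nu_V(0)=\begin{cases}\prod_{j\geq1}(1-q^{-j})&\text{if $V$ is not self-dual,}\\ \prod_{j\geq1}(1+q^{-j})^{-1}&\text{if $V$ is orthogonal or symplectic,}\\ \prod_{j\geq1}(1+q^{1/2-j})^{-1}&\text{if $V$ is unitary.}\end{cases}$$

A {\it non-abelian extension} of $\D$ is a peripheral group $\E=(E,\tilde x,\tilde y)$ with a surjection onto $(\Gamma,x,y)$ satisfying two conditions: the kernel $R$ is a non-abelian minimal normal subgroup of $E$, and $\xi$ lies in the image of $H_3(E,T)$. Isomorphisms and automorphisms of extensions are taken over $\Gamma$ and preserve $\tilde x$ and $\tilde y$. Let $N_\E$ be the number of normal subgroups $J\subset\Ker\rho$ of $\pi_K$ with $(\pi_K/J,\mm,\lo)\cong\E$, and put
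$$\lambda_\E=|H_2(R)_\Gamma|\,/\,|\Aut(\E)|.$$

A random knot $K$ gives a {\it random realization} of $\D$. By definition, a function $F(K,\rho)$ has the expectation $\EE(\sum_\rho F(K,\rho))/\EE(\RR_\D)$, where $\rho$ runs over the realizations of $\D$.

\begin{thm}\label{indep}
Take finitely many balanced modules $V$, no two of which are isomorphic or dual, and finitely many non-isomorphic non-abelian extensions $\E$. For the random realizations of $\D$ given by a standard sequence, the numbers $r_V$ and $N_\E$ converge jointly in distribution to independent variables. The law of $r_V$ is $\nu_V$, and that of $N_\E$ is Poisson with mean $\lambda_\E$.
\end{thm}

\subsection{The limiting distribution.}

Let $\bar\Gamma=\Gamma/J$ with $J\subset\Gamma'$, and let $V$ be an irreducible $\bar\Gamma$-module with $|V|\cdot|\bar\Gamma'|\leq n$. In this situation we say that $V$, and every class in $H^2(\Gamma;V)$ inflated from $\bar\Gamma$, is {\it of level $n$}. The modules of level $n$ form a finite set that is closed under duals. An extension $\E$ is of level $n$ if $E(n)=1$. Then $|R|\leq n$, so there are finitely many of these as well.

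\begin{defn}
A datum $\D$ of level $n$ is {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] Every non-trivial module of level $n$ is balanced.
\item[(A2)] $\sigma_V=0$ for every special module of level $n$.
\item[(A3)] If $\alpha\in H^2(\Gamma;V)$ is of level $n$ and $\alpha\cap\xi=0$ in $H_1(\Gamma,T;V)$, then $\alpha=0$.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Let $\D$ be a datum of level $n$. If $\D$ is not admissible, no knot has $\D_n(K)\cong\D$. If $\D$ is admissible, then in every standard sequence the probability of $\D_n(K)\cong\D$ tends to
$$\mu_n(\D)=\frac{|H_2(\Gamma)|}{|H_3(\Gamma)|\,|\Aut(\D)|}\ \prod_V\nu_V(0)\ \prod_{\E}\exp(-\lambda_\E).$$
Here $V$ runs over the non-trivial modules of level $n$, with one taken from each dual pair, and $\E$ runs over the non-abelian extensions of level $n$, both up to isomorphism.

Moreover, $\sum_\D\mu_n(\D)=1$, and $\lim_{s\to\infty}\PP_s(\D_n(K)\cong\D)=\mu_n(\D)$ in both models.
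\end{thm}

Combining this with Proposition \ref{determined}, we obtain the distribution of the homotopy invariants.

\begin{cor}\label{maincor}
Let $X_1,\dots,X_r$ be finite quandles, let $n\geq\max_i|\As(X_i)'|$, and let $w_i\in\Z[\Pi_2(X_i)]$. In both models,
$$\lim_{s\to\infty}\PP_s\bigl(\Xi_{X_i}(K)=w_i\text{ for all }i\bigr)=\sum\mu_n(\D),$$
where the sum is over the admissible data on which the invariants take the values $w_i$. These limits form a probability distribution. The limit is positive whenever a single knot has these values.
\end{cor}

\section{Braids and the group $\Pi_2(X)$}\label{s4}

This section proves Theorem \ref{moments}.

\subsection{Orbits of the braid group.}

Let $X$ be a finite connected quandle. A horizontal level of a coloured braid is a word in letters $(a,\delta)$, where $a\in X$ and the sign $\delta=\pm1$ is the direction of the strand. Only $\delta=1$ is in use in Model (I), and both signs are in use in Model (II). Put $(a,\delta)\lhd(a',\delta')=(a\cdot e_{a'}^{\delta'},\delta)$. A generator of the braid group acts on words from the right, by replacing two adjacent letters $z,z'$ with $z',z\lhd z'$.

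A word has {\it size} $s$ if it has $s$ letters of each sign in use. It is {\it generating} if its colours generate $X$. For $w=(a_1,\delta_1)\cdots(a_b,\delta_b)$, the element
$$\ee(w)=e_{a_1}^{\delta_1}\cdots e_{a_b}^{\delta_b}\in\As(X)$$
is invariant under braids. The next lemma is a form of the Conway--Parker theorem \cite{FV,Woo}. We recall the proof, since we need it for quandles and for two signs.

\begin{lem}\label{CP}
There is $s_0$ such that, for $s\geq s_0$, the map $\ee$ is a bijection from the set $\mathcal O_s$ of braid orbits of generating words of size $s$ onto $\varepsilon_X^{-1}(s)$ in Model {\rm(I)}, and onto $\varepsilon_X^{-1}(0)$ in Model {\rm(II)}.
\end{lem}

\begin{proof}
Under concatenation, the orbits of all words form the monoid with relations $zz'=z'(z\lhd z')$. Put $t=t_X$. Each $z^t$ is central, so $z^tu=(z\lhd u)^tu$ for any letter $u$. Any letter of a word can be moved unchanged to the front. Hence, for generating $w$, the product $z^tw$ depends only on $w$ and the sign of $z$.

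Let $c:\mathcal O_s\to\mathcal O_{s+t}$ be multiplication by one such power for each sign in use. For large $s$, a word of size $s+t$ contains some letter more than $t$ times. If we move $t$ copies to the front, the remaining word is still generating. Doing this for each sign shows that $c$ is onto. The sets $\mathcal O_s$ are finite, so $c$ is bijective for $s\geq s_0$.

Inverting the central elements $z^t$ turns the monoid into the group with the same presentation. In Model (I) this group is $\As(X)$. In Model (II), the element $(a,1)(a,-1)$ is central, hence independent of $a$, and the group is $\As(X)\times\Z$. Therefore two generating words with the same size and the same $\ee$ become equivalent after applying a power of $c$. This proves injectivity.

Finally, $c$ multiplies $\ee$ by a fixed central element $\gamma$. If $g$ lies in the stated coset, then $g\gamma^j$ is $\ee$ of a generating word of size $s+jt$ for some large $j$. As $c$ is onto, $g$ is $\ee$ of a generating word of size $s$.
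\end{proof}

If a braid $\phi$ fixes a word $v$, its closure $\hat\phi$ is a coloured link. Band moves on all strands give $[\widehat{\phi\psi}]=[\hat\phi]+[\hat\psi]$ in $\Pi_2(X)$. Let $P_v$ be the stabilizer of $v$ in the pure braid group.

\begin{lem}\label{onto}
Let $s$ be large, and let $v$ be a generating word of size $s$.
\begin{itemize}
\item[(i)] The orbit of $v$ under the pure braid group consists of all generating words $v'$ with the same sequence of signs and with $\ee(v')=\ee(v)$.
\item[(ii)] The homomorphism $P_v\to\Pi_2(X)$, $\phi\mapsto[\hat\phi]$, is onto.
\end{itemize}
\end{lem}

\begin{proof}
Let $G_v$ be the stabilizer of $v$ in $B_b$, and let $\mathfrak S$ be the group of sign-preserving permutations of the strands. By Lemma \ref{CP}, it suffices to show that $G_v\to\mathfrak S\times\Pi_2(X)$ is onto. This property depends only on the braid orbit of $v$. By Lemma \ref{CP} again, the orbit contains a word that begins with any prescribed word of size $s-s_0$.

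By Alexander's theorem, each of the finitely many elements of $\Pi_2(X)$ is the class of a coloured closed braid. For large $s$, the top word of this braid occurs at the beginning of a word in the orbit. Thus $G_v\to\Pi_2(X)$ is onto.

It remains to show that its kernel maps onto $\mathfrak S$. Call two positions equivalent if they are equal or if the kernel contains a braid inducing their transposition. This is an equivalence relation, and the sizes of its classes depend only on the orbit. Two positions with the same letter are equivalent: move both letters to the front and apply $\sigma_1$, whose closure is a trivial link.

The orbit contains a word in which, for each sign, $s-s_0$ letters are equal. So each sign has a class with at least $s-s_0$ elements. For large $s$, the orbit also contains a word in which every letter occurs more than $s_0$ times. So every class has more than $s_0$ elements. Hence there is just one class for each sign.
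\end{proof}

\subsection{The quandle of a datum.}

Let $\D=(\Gamma,x,y,\xi)$ be a datum. Give $X=\langle x\rangle\backslash\Gamma$ the operation
$$\langle x\rangle g\lhd\langle x\rangle h=\langle x\rangle gh^{-1}xh.$$
This is a connected quandle of order $|\Gamma'|$. A subset generates it if and only if the corresponding elements $h^{-1}xh$ generate $\Gamma$. The element $y$ acts on $X$ from the left, by $\langle x\rangle g\mapsto\langle x\rangle yg$.

Cut a knot $K$ open at a point, and consider the colourings in which the initial arc has the colour $\langle x\rangle$ and the final arc has the colour $\langle x\rangle y$. They correspond to the homomorphisms $\rho:\pi_K\to\Gamma$ with $(\mm,\lo)\mapsto(x,y)$, and the generating ones correspond to surjections. For such a colouring, write $\xi(K)=\rho_*[M_K,\partial M_K]$.

\begin{lem}\label{theta}
\begin{itemize}
\item[(i)] We have $|\As(X)'|=|\Gamma'|\,|H_2(\Gamma)|$, and $e_{ya}=e_a$ for all $a\in X$.
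\item[(ii)] There is a surjective homomorphism $\vartheta:\Pi_2(X)\to H_3(\Gamma)$ with the following property. Let $K$ be a cut knot coloured as above, and let $L$ be a coloured link. If a knot $K'$ is obtained from $K\sqcup L$ by band moves away from the cut, then $\xi(K')=\xi(K)+\vartheta[L]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $H_1(\Gamma)=\Z$, the identity of $H_2(\Gamma)$ defines a central extension $\hat\Gamma$ of $\Gamma$ with kernel $H_2(\Gamma)\subset\hat\Gamma'$. A lift $\hat x$ of $x$ normally generates $\hat\Gamma$. So $e_{\langle x\rangle g}\mapsto\hat g^{-1}\hat x\hat g$ defines a surjection $\As(X)\to\hat\Gamma$.

On the other hand, the kernel of $\As(X)\to\Gamma$ is central and lies in $\As(X)'$. By the five-term sequence, it is a quotient of $H_2(\Gamma)$. Thus $\As(X)\cong\hat\Gamma$. The commutator of $\hat x$ and $\hat y$ is, up to sign, the image of $[T]=\partial\xi$ in $H_2(\Gamma)$. It is therefore trivial, which gives $e_{ya}=e_a$.

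(ii) The set $X$ is the fibre of the covering $B\langle x\rangle\to B\Gamma$. An $X$-colouring of a link $L$ therefore gives a map of pairs $(M_L,\partial M_L)\to(B\Gamma,B\langle x\rangle)$. Let $\vartheta[L]$ be the image of the fundamental class in $H_3(\Gamma,\langle x\rangle)=H_3(\Gamma)$. A coloured surface in $S^3\times I$ gives such a map on its exterior, so $\vartheta$ is a well-defined homomorphism on $\Pi_2(X)$.

The band moves from $K\sqcup L$ to $K'$ trace out a surface $F$. It is coloured away from the arc swept out by the cut, and crossing this arc changes the colour by $y$. So the boundary part $F\times S^1$ of its exterior maps to $BT$, where the $\lo$-coordinate is the intersection number with the arc. The exterior then gives the stated relation in $H_3(\Gamma,T)$.

For surjectivity, represent $\eta\in H_3(\Gamma)=\Omega_3(B\Gamma)$ by a closed connected $3$-manifold $Y$ with a surjection $\pi_1(Y)\to\Gamma$. Take a small unknot $U\subset Y$, and extend the surjection to $\pi_1(Y\setminus U)$ by sending the meridian to $x$. By the Lickorish--Wallace theorem, surgery on some framed link in $Y\setminus U$ turns $Y$ into $S^3$. Passing a component of this link through $U$ multiplies its monodromy by any chosen conjugate of $x^{\pm1}$. So we may assume that all components have trivial monodromy. The map to $B\Gamma$ then extends over the trace of the surgery, and $U$ becomes a coloured knot in $S^3$ with $\vartheta=\eta$.
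\end{proof}

\subsection{Proof of Theorem \ref{moments}.}\label{s43}

We prove (i) and (ii) together. For (ii), let $X=\langle x\rangle\backslash\Gamma$; for (i), read $y$ as the identity map of $X$. Cut $K_\beta$ on the closing arc of the first strand in Model (I), and on the first upper cap in Model (II). We count the generating colourings whose initial and final colours have the form $a$ and $ya$.

For fixed $s$, consider the pure braids $\phi$ that fix every word of size $s$ and whose closures have class $0$ for every such word. They form a normal subgroup of finite index in $B_b$. By band moves and Lemma \ref{theta}(ii), the counts in the theorem depend only on $\beta$ modulo this subgroup. The random walk tends to the uniform distribution on the finite quotient, so $\EE_s$ exists. It suffices to fix $\beta$ and average over $K_{\phi\beta}$, with $\phi$ uniform in the image of the pure braid group.

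A generating colouring of $K_{\phi\beta}$ is a pair $(v,v')$ of generating words, at the top and the bottom of $\phi$, with $v\phi=v'$. The part of the knot outside $\phi$ imposes a condition $(v,v')\in\mathcal A$ that does not depend on $\phi$. Since $e_{ya}=e_a$, this condition implies $\ee(v)=\ee(v')$. By Lemma \ref{onto}(i), the expected number of colourings is therefore
$$\sum_{(v,v')\in\mathcal A}\frac1{|O(v)|},$$
where $O(v)$ is the orbit of $v$ under the pure braid group.

In Model (I), the word $v$ is arbitrary and determines $v'$. So the sum is the number of orbits, which is $|\As(X)'|$ by Lemma \ref{CP}.

In Model (II), the upper caps and the lower caps each allow $(1-o(1))|X|^s$ generating words, all with $\ee=1$. The elements $e_ae_{a'}^{-1}$ generate $\As(X)'$ and include $1$, so their long random products are equidistributed in $\As(X)'$. The size of $O(v)$ does not depend on the order of the signs. Hence $|O(v)|=(1+o(1))|X|^{2s}/|\As(X)'|$, and the sum tends to $|\As(X)'|$.

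For fixed $(v,v')$, the pure braids with $v\phi=v'$ form a coset $P_v\phi_0$. Replacing $\phi_0$ by $\psi\phi_0$, with $\psi\in P_v$, changes the knot by a band sum with $\hat\psi$. By Lemma \ref{onto}(ii), the class of the colouring is thus uniform in $\Pi_2(X)$. This proves (i).

In case (ii), the group $\Gamma'$ permutes the initial colours simply transitively. So the colourings with initial colour $\langle x\rangle$ have limiting expectation $|\As(X)'|/|\Gamma'|=|H_2(\Gamma)|$. By Lemmas \ref{onto}(ii) and \ref{theta}(ii), their classes $\xi(K)$ are uniform in a torsor over $H_3(\Gamma)$. This proves (ii). \qed

\section{Preliminaries; duality and a moment problem.}\label{s5}

\subsection{Duality and parity.}

Let $(K,\rho)$ realize $\D$, and write $\pi=\pi_K$ and $M=M_K$. Recall that $M$ is aspherical. The group $H^1(\pi,T;V)$ is the group of cocycles $\pi\to V$ that vanish on $T$, and likewise for $\Gamma$. For a non-trivial module $V$, put
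$$r'_V=\dim_k\bigl(H^1(\pi,T;V)/H^1(\Gamma,T;V)\bigr).$$
This quotient, and the one defining $r_V$, embed in $\mathrm{Hom}_\Gamma(\Ker\rho,V)$ by restriction. Hence $r'_V\leq r_V$. Further, $\chi(M)=0$ and $H^0(M;V)=0$, so Poincar\'e duality gives
\begin{equation}\label{PD}
|H^1(\pi;V)|=|H^2(\pi;V)|=|H^1(\pi,T;V^\vee)|.
\end{equation}

\begin{lem}\label{dual}
If $V$ is balanced, then $r_V=r'_V=r_{V^\vee}$. Moreover, $H^1(\pi;V)$ and $H^1(\Gamma;V)$ have the same image in $H^1(T;V)$.
\end{lem}

\begin{proof}
By \eqref{PD} and balance, $r'_V\leq r_V=r'_{V^\vee}\leq r_{V^\vee}=r'_V$. The equality $r'_V=r_V$ says that $H^1(\pi;V)$ is spanned by $H^1(\Gamma;V)$ and classes that vanish on $T$.
\end{proof}

\begin{lem}\label{zV}
The number $z_V$ is the order of the cokernel of the differential $d^2:H_2(\Gamma;V)\to(\wedge^2V)_\Gamma$ in the spectral sequence of $V\rtimes\Gamma$. It is given by \eqref{ztable}.
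\end{lem}

\begin{proof}
We have $H_2(V)=\wedge^2V$. Since the extension splits, the differentials from the bottom row vanish. This gives the first claim.

The group $(\wedge^2V)_\Gamma$ is dual to the group of invariant alternating $\F_p$-valued forms on $V$. It is zero unless $V$ is self-dual. In that case the invariant forms are $\mathrm{Tr}(c\langle\ ,\ \rangle)$ with $c\in k$, where $\langle\ ,\ \rangle$ is the $k$-valued form. Such a form is alternating only for $c=0$ in the orthogonal case, exactly for $c+\bar c=0$ in the unitary case, and always in the symplectic case. So $(\wedge^2V)_\Gamma$ has order $1$, $\sqrt q$ or $q$, respectively.

The group $k^\times$ acts on $V\rtimes\Gamma$, and $d^2$ is equivariant. If $V$ is unitary or $p$ is odd, some scalar $c\neq1$ preserves $\langle\ ,\ \rangle$. It acts trivially on the target of $d^2$, while $c-1$ is invertible on the source. Hence $d^2=0$. If $V$ is symplectic and $p=2$, then $k^\times$ acts on the target $k$ by squares, and so transitively on its non-zero elements. Hence $d^2$ is zero or onto.
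\end{proof}

We quote the following theorem of Sawin and Wood \cite[Theorem 1.1(3),(4)]{SW}. Let $Y$ be a closed $3$-manifold, and $V$ an irreducible symplectic representation of $\pi_1(Y)$ over a finite field $k$.
\begin{itemize}
\item If $k$ has odd characteristic, then $\dim_kH^1(Y;V)$ is even.
\item Suppose $k$ has characteristic $2$. Let $\mathcal H$ be the Heisenberg extension of $V$ by $\Z/4$, whose cocycle is twice a bilinear form and whose commutator is the trace of the symplectic form. Let $\mathrm{ASp}(V)$ be the group of automorphisms of $\mathcal H$ that fix $\Z/4$ and induce elements of $\mathrm{Sp}(V)$. If the representation lifts to $\mathrm{ASp}(V)$, the parity of $\dim_kH^1(Y;V)$ is given by evaluating on $[Y]$ a certain class in the third cohomology of $\mathrm{ASp}(V)$.
\end{itemize}

\begin{lem}\label{parity}
If $V$ is balanced and special, the parity of $r_V$ depends only on $\D$.
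\end{lem}

\begin{proof}
Suppose first that $p=2$; we check that the action of $\Gamma$ lifts to $\mathrm{ASp}(V)$. Since $z_V=q$, the group $(\wedge^2V)_\Gamma$ injects into $H_2(V\rtimes\Gamma)$. So there is a central extension of $V\rtimes\Gamma$ by $\mathbb Q/\Z$ whose commutator on $V$ is the trace of the symplectic form. The preimage of $V$ is the central product of $\mathcal H$ and $\mathbb Q/\Z$, and $\Gamma$ acts on it by conjugation. Its elements of order dividing $4$ form $\mathcal H$. Thus $\Gamma$ acts on $\mathcal H$, as required.

Now let $p$ be arbitrary. Glue the exteriors $M_0$ and $M_1$ of two realizations into $Y=M_0\cup_T(-M_1)$. The class of $Y$ in $H_3(\Gamma)\subset H_3(\Gamma,T)$ is $\xi-\xi=0$. By the quoted theorem, $\dim H^1(Y;V)$ is even.

By Lemma \ref{dual}, the groups $H^1(M_i;V)$ have the same image in $H^1(T;V)$. By duality, this image has dimension $\frac12\dim H^1(T;V)=\dim H^0(T;V)$. The Mayer--Vietoris sequence now gives
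$$\dim H^1(Y;V)=\dim H^1(M_0;V)+\dim H^1(M_1;V),$$
and the lemma follows.
\end{proof}

\subsection{A moment problem.}\label{s52}

Put $S_j(r)=\prod_{i=0}^{j-1}(q^r-q^i)$. This is the number of linearly independent $j$-tuples in $k^r$, and it is a monic polynomial of degree $j$ in $q^r$. Euler's identity reads
$$\sum_{r\geq0}\frac{z^r}{\prod_{i=1}^r(q^i-1)}=\prod_{j\geq1}(1+zq^{-j}).$$
Inserting $S_j(r)$ into the sum multiplies it by $z^jq^{j(j-1)/2}$, as one sees by shifting $r$ by $j$. The product vanishes at $z=-q$. So, for $z=q$, the even and the odd terms contribute equally to each of these sums. This gives the values of $\nu_V(0)$ in \S\ref{s3}, and
\begin{equation}\label{numom}
\sum_r\nu_V(r)S_j(r)=\begin{cases}z_V^jq^{j(j-1)/2}&\text{if $V$ is self-dual,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The second line is the familiar moment formula for the Cohen--Lenstra distribution \cite{CL}.

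The following lemma is of a standard kind; the use of parity goes back to Heath-Brown \cite{HB}.

\begin{lem}\label{moment}
Consider a sequence of random vectors with finitely many coordinates $r_V$ and $N_\E$, where each $r_V$ lies in the support of $\nu_V$ and each $N_\E$ is a non-negative integer. Suppose that the expectation of every polynomial in the $q^{r_V}$ and $N_\E$ tends to its expectation under the product of the laws $\nu_V$ and the Poisson laws. Then the vectors converge in distribution to this product.
\end{lem}

\begin{proof}
We claim that, for each coordinate and each value $a$, there are polynomials $f$ and $g$ such that $|f-1_a|\leq g$ on the support and the limiting mean of $g$ is arbitrarily small. For a Poisson coordinate, these are given by the Bonferroni inequalities.

For $r_V$, number the points of the support by $i=0,1,\dots$. Put $Q=q^2$ if $V$ is special, and $Q=q$ otherwise. Then $u=Q^i$ is a constant multiple of $q^{r_V}$. In every case, the mass of the $i$-th point is at most $C\theta^iQ^{-i(i-1)/2}$ for some $C$ and some $\theta<1$. For $J\geq a$, take
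$$f=\prod_{0\leq i\leq J,\ i\neq a}\frac{u-Q^i}{Q^a-Q^i},\qquad g=C_a\,Q^{-J(J+1)/2}\prod_{0\leq i<J}(u-Q^i).$$
The denominator of $f$ has absolute value at least a constant times $Q^{J(J+1)/2}$. So $|f-1_a|\leq g$ for a suitable $C_a$ independent of $J$. The mean of $g$ is at most
$$CC_a\sum_{i\geq J}\theta^iQ^{-(i-J)(i-J-1)/2},$$
which tends to $0$ as $J\to\infty$. This proves the claim.

Taking products over the coordinates, we have $|\prod f-\prod1_a|\leq\prod(1+g)-1$. The right side is a polynomial whose limiting mean is arbitrarily small, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

\subsection{Outline of the proof.}

Theorem \ref{moments} gives the mean number of realizations of $\D$. We must multiply it by the probability that a random realization has kernel exactly $\pi_K(n)$. In \S\ref{s62}, we express the mean number of lifts of a random realization by relative group homology, and deduce Theorem \ref{indep}. In \S\ref{s63}, we show that the kernel is $\pi_K(n)$ exactly when (A3) holds and the numbers $r_V$ and $N_\E$ of level $n$ vanish. In \S\ref{s64}, we combine these facts and show that no mass escapes to infinity.

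\subsection{Moments of lifts.}\label{s62}

\begin{prop}\label{relative}
Let $(E,\tilde x,\tilde y)\to(\Gamma,x,y)$ be a surjection of peripheral groups. For a random realization $\rho$ of $\D$ in a standard sequence, count the surjective lifts $\pi_K\to E$ of $\rho$ with $(\mm,\lo)\mapsto(\tilde x,\tilde y)$. The expected number tends to
$$|H_3(\Gamma,E)|\,/\,|H_2(\Gamma,E)|$$
if $\xi$ maps to zero in $H_3(\Gamma,E)$. Otherwise there are no such lifts.
\end{prop}

\begin{proof}
These lifts are the realizations of the data $(E,\tilde x,\tilde y,\tilde\xi)$ with $\tilde\xi\mapsto\xi$. By the exact sequence of the triple, such a $\tilde\xi$ exists if and only if $\xi$ maps to zero in $H_3(\Gamma,E)$. In that case the classes $\tilde\xi$ form a torsor over $A=\Ker(H_3(E)\to H_3(\Gamma))$. The limit is therefore
$$|A|\cdot\frac{|H_2(E)|}{|H_3(E)|}\cdot\frac{|H_3(\Gamma)|}{|H_2(\Gamma)|}.$$
Since $H_1(E)\cong H_1(\Gamma)$, we have an exact sequence of finite groups
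$$0\to A\to H_3(E)\to H_3(\Gamma)\to H_3(\Gamma,E)\to H_2(E)\to H_2(\Gamma)\to H_2(\Gamma,E)\to0.$$
Comparing orders gives the result.
\end{proof}

Let $R$ be the kernel of $E\to\Gamma$. There is a spectral sequence with terms $H_i(\Gamma;H_j(R))$, $j\geq1$, which converges to $H_{i+j+1}(\Gamma,E)$. It gives $H_2(\Gamma,E)=H_1(R)_\Gamma$ and a natural exact sequence
\begin{equation}\label{ss}
H_2(\Gamma;H_1(R))\xrightarrow{\ d^2\ }H_2(R)_\Gamma\longrightarrow H_3(\Gamma,E)\longrightarrow H_1(\Gamma;H_1(R))\longrightarrow0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{indep}]
Choose integers $j_V,j_\E\geq0$. Let $\tilde E$ be the fibre product over $\Gamma$ of the following factors: the group $V^{j_V}\rtimes\Gamma$ for each $V$, marked by $(x,y)\in\Gamma$, and $j_\E$ copies of each $\E$. The normal closure of the marked lift of $x$ contains the kernel of each factor, since that lift centralizes no minimal normal subgroup of these kernels. So $\tilde E$ is a peripheral group.

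We first count the surjective lifts of $\rho$ to $\tilde E$. A lift to $V^j\rtimes\Gamma$ is a $j$-tuple in $H^1(\pi_K,T;V)$. It is surjective if and only if the tuple is linearly independent modulo $H^1(\Gamma,T;V)$. By Goursat's lemma, a lift to $\tilde E$ is surjective if and only if it is surjective on each factor and its non-abelian components have distinct kernels. Using $r'_V=r_V$, we find that the number of surjective lifts is
\begin{equation}\label{count}
\prod_V|H^1(\Gamma,T;V)|^{j_V}S_{j_V}(r_V)\ \prod_\E|\Aut(\E)|^{j_\E}N_\E(N_\E-1)\cdots(N_\E-j_\E+1).
\end{equation}

Next we compute the relative homology. The modules are non-trivial and the non-abelian kernels are perfect, so $H_2(\Gamma,\tilde E)=0$. In $H_2$ of the kernel, the K\"unneth terms involving two different factors have no coinvariants, because no two of the modules are dual. By \eqref{ss} and the five lemma, the projections identify $H_3(\Gamma,\tilde E)$ with the direct sum of the corresponding groups of the factors. The class $\xi$ lifts to each factor: to $V^j\rtimes\Gamma$ by the section, and to $\E$ by definition. So $\xi$ maps to zero in $H_3(\Gamma,\tilde E)$.

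A factor $\E$ contributes $|H_2(R)_\Gamma|$, by \eqref{ss}. For the factor $V^j\rtimes\Gamma$, we have
$$H_2(V^j)_\Gamma=\bigl((\wedge^2V)_\Gamma\bigr)^j\oplus\bigl((V\otimes V)_\Gamma\bigr)^{j(j-1)/2}.$$
The group $(V\otimes V)_\Gamma$ has order $q$ if $V$ is self-dual, and is zero otherwise. By naturality for the inclusions $V\to V^j$, the map $d^2$ is the direct sum of $j$ copies of the map in Lemma \ref{zV}. So this factor contributes $|H_1(\Gamma;V)|^j$ times the right side of \eqref{numom}. Since $V$ is balanced,
$$|H_1(\Gamma;V)|=|H^1(\Gamma;V^\vee)|=|H^1(\Gamma,T;V)|.$$

Now apply Proposition \ref{relative} to \eqref{count}, and cancel these orders. We find that the expectation of
$$\prod_VS_{j_V}(r_V)\prod_\E N_\E(N_\E-1)\cdots(N_\E-j_\E+1)$$
tends to the product of the moments \eqref{numom} and of the numbers $\lambda_\E^{j_\E}$. These are the moments of the asserted product law. By Lemma \ref{parity}, each $r_V$ lies in the support of $\nu_V$. Lemma \ref{moment} completes the proof.
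\end{proof}

\subsection{Recognizing the quotient of level $n$.}\label{s63}

\begin{lem}\label{recognize}
Let $\D$ be of level $n$, and let $(K,\rho)$ realize it. Then $\Ker\rho=\pi_K(n)$ if and only if {\rm(A3)} holds, $r_V=0$ for all non-trivial modules of level $n$, and $N_\E=0$ for all non-abelian extensions of level $n$. In that case $\D$ is admissible.
\end{lem}

\begin{proof}
Write $\pi=\pi_K$ and $N=\Ker\rho$. We have $N\subset\pi'$, and $\pi(n)\subset N$ because $\Gamma(n)=1$. For $\alpha\in H^2(\Gamma;V)$, naturality gives
\begin{equation}\label{cap}
\alpha\cap\xi=\rho_*\bigl(\rho^*\alpha\cap[M_K,\partial M_K]\bigr).
\end{equation}

Suppose that $N=\pi(n)$. Then $N_\E=0$ for every $\E$ of level $n$. Let $V$ be an irreducible $\bar\Gamma$-module with $|V||\bar\Gamma'|\leq n$. Any lift of $\pi\to\bar\Gamma$ to an extension of $\bar\Gamma$ by $V$ kills $\pi(n)$, and so factors through $\Gamma$.

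Apply this to the split extensions by $V$ and $V^\vee$. It shows that all cocycles of $\pi$ with values in $V$ or $V^\vee$ come from $\Gamma$. For non-trivial $V$, we get $r_V=r'_V=0$. Then \eqref{PD} gives (A1), and (A2) follows.

For any such $V$, trivial or not, the map $\rho_*:H_1(\pi,T;V)\to H_1(\Gamma,T;V)$ is bijective, being dual to the inflation on $H^1(\,\cdot\,,T;V^\vee)$. Let $\alpha$ be inflated from $\bar\alpha\in H^2(\bar\Gamma;V)$, with $\alpha\cap\xi=0$. By \eqref{cap} and Poincar\'e duality, $\rho^*\alpha=0$. So $\pi\to\bar\Gamma$ lifts to the extension with class $\bar\alpha$. The lift factors through $\Gamma$, so $\alpha=0$. This is (A3).

Conversely, assume the three conditions, and suppose that $N\neq\pi(n)$. Among the normal subgroups $J\subset\pi'$ of $\pi$ with $[\pi':J]\leq n$ that do not contain $N$, choose a maximal one. Then $R=NJ/J$ is a minimal normal subgroup of $\pi/J$. The group $E=\pi/(N\cap J)$ is an extension of $\Gamma$ by $R$, and it is of level $n$.

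If $R$ is non-abelian, then $E$ contributes to some $N_\E$ of level $n$, a contradiction. If $R$ is abelian, it is an irreducible module over $\bar\Gamma=\pi/NJ$, with $|R||\bar\Gamma'|\leq n$. The class $\alpha$ of $E$ is inflated from $\bar\Gamma$, and $\rho^*\alpha=0$. By \eqref{cap} and (A3), $\alpha=0$. So $\pi$ maps onto $R\rtimes\Gamma$ over $\Gamma$. For non-trivial $R$ this contradicts $r_R=0$, and for trivial $R$ it contradicts $H_1(\pi)=\Z$.
\end{proof}

\subsection{End of the proof.}\label{s64}

By Lemma \ref{recognize}, every $\D_n(K)$ is admissible. Let $\D$ be admissible. The number of realizations with kernel $\pi_K(n)$ is $|\Aut(\D)|$ if $\D_n(K)\cong\D$, and is $0$ otherwise. Hence the probability of $\D_n(K)\cong\D$ equals $\EE(\RR_\D)/|\Aut(\D)|$ times the probability that a random realization has kernel $\pi_K(n)$. By Lemmas \ref{recognize} and \ref{dual}, the latter event is the vanishing of the $r_V$ and $N_\E$ listed in Theorem \ref{main}. By Theorem \ref{indep}, the probability of $\D_n(K)\cong\D$ thus tends to $\mu_n(\D)$.

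Next, let $m(K)$ be the number of subgroups $J$ in the definition of $\pi_K(n)$. It is at most the sum of $\RR_\D(K)$ over the finitely many data with $|\Gamma'|\leq n$. So its expectation is eventually bounded. The commutator subgroup in $\D_n(K)$ has order at most $n^{m(K)}$. By Markov's inequality, $\D_n(K)$ lies in a fixed finite set of data with probability as close to $1$ as we wish. Therefore $\sum_\D\mu_n(\D)=1$.

Finally, consider the two models. For fixed $s$, the knot group has at most $2s$ generators, so only finitely many data occur as $\D_n(K)$. Moreover, $\D_n(K)$ is the datum of level $n$ realized by $K$ that has the largest $|\Gamma'|$. By \S\ref{s43}, it depends only on the image of $\beta$ in a finite quotient of $B_b$. So $\PP_s(\D_n(K)\cong\D)$ exists. Choose $\ell=\ell(s)$ so large that the sequence is standard and the probability at length $\ell(s)$ is within $1/s$ of this limit. The last assertion of Theorem \ref{main} follows. \qed

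\section{Examples; computations of the distribution.}\label{s7}

There is exactly one datum with $\Gamma=\Z$, and every knot realizes it exactly once. All its non-trivial modules are balanced. In this case Theorem \ref{indep} is a statement about the random knot itself. The first two examples are of this kind, so the variables in them are jointly independent in the limit, apart from the identity $r_V=r_{V^\vee}$. The same laws hold for $\PP_s$ in both models, since these variables are functions of $\D_n(K)$ for large $n$.

\subsection{On Alexander quandles.}

Let $X$ be the Alexander quandle on $\F_q=\F_p(\omega)$, with $a\lhd b=\omega a+(1-\omega)b$ and $\omega\neq0,1$. Let $V=\F_q$, on which $x$ acts by $\omega$. The colourings of $K$ correspond to the cocycles $\pi_K\to V$, so there are $q^{1+r_V}$ of them. The limiting law of $r_V$ is as follows.
\begin{itemize}
\item If $\omega=-1$, it is proportional to $1/\prod_{i=1}^r(q^i-1)$.
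\item If $\omega\neq-1$ is a Galois conjugate of $\omega^{-1}$, it is proportional to $q^{r/2}/\prod_{i=1}^r(q^i-1)$.
\item Otherwise, it is the Cohen--Lenstra distribution.
\end{itemize}
These are the laws of the fixed spaces in large symplectic, unitary and linear groups, due to Rudvalis and Shinoda (see \cite{Ful}), as the Burau representation would suggest. In particular, the limiting probability of Fox $3$-colourability is
$$1-\prod_{j\geq1}(1+3^{-j})^{-1}=0.3609\ldots$$

\subsection{On simple groups.}

\begin{prop}
Let $S$ be a finite non-abelian simple group. Let $\kappa(S)$ be the number of commuting pairs $(a,b)$ in $S$, with $a\neq1$, whose lifts to the universal central extension commute. The number of normal subgroups of a random knot group with quotient $S$ is asymptotically Poisson, with mean $\kappa(S)\,|H_2(S)|/|\Aut(S)|$.
\end{prop}

\begin{proof}
These subgroups are counted by the $N_\E$ with $E=S\times\Z$, $\tilde x=(a,1)$ and $\tilde y=(b,0)$, where $a\neq1$. The class $\xi$ lifts if and only if $[T]$ vanishes in $H_2(E)=H_2(S)$, which is the stated condition on the lifts. Now sum $\lambda_\E$ over the $\Aut(S)$-orbits of pairs.
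\end{proof}

A Poisson law is what \cite{DT} and the monodromy theorems of \cite{RV,KS} lead one to expect. For $S=A_5$, the condition says that $a$ and $b$ generate a cyclic group. Thus $\kappa(A_5)=20\cdot3+24\cdot5+15\cdot2=210$, and the mean is $210\cdot2/120=7/2$.

\subsection{The homotopy invariant of the dihedral quandle of order $3$.}

Let $\Gamma=\Z/3\rtimes\Z$, where the generator $x$ of $\Z$ acts by $-1$. Then $X=\langle x\rangle\backslash\Gamma$ is the dihedral quandle, and necessarily $y=1$. We have $H_2(\Gamma)=0$ and $H_3(\Gamma)=\Z/3$. Also $\Pi_2(X)\cong\Z/3$ by \cite[Corollary 7.1]{N2}, so $\vartheta$ is an isomorphism. There are three data with this group, one for each $\zeta\in\Pi_2(X)$, and each has two automorphisms.

Take $n=3$. The only non-trivial module of level $3$ is $\F_3$ with $x=-1$, and it is orthogonal and balanced. All classes of level $3$ are inflated from $\Z$, so they vanish. There are no non-abelian extensions of level $3$. Hence the three data are admissible.

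A knot with one of these data has three constant colourings and six others. The six form one orbit under inner automorphisms, so they have the same class. For each $\zeta\in\Pi_2(X)$, Theorem \ref{main} therefore gives
$$\lim_{s\to\infty}\PP_s\bigl(\Xi_X(K)=3[0]+6[\zeta]\bigr)=\frac1{3\cdot2}\prod_{j\geq1}(1+3^{-j})^{-1}=0.1065\ldots$$

\appendix
\section{Proof of Proposition \ref{determined}}\label{app}

Let $\D_n(K)=(\Gamma,x,y,\xi)$. Every homomorphism in \eqref{col} kills $\pi_K(n)$. So the colourings of $K$ are the pairs $(a,f)$ with $f:\Gamma\to\As(X)$, $f(x)=e_a$ and $a\cdot f(y)=a$. Fix such a pair. It suffices to show that any two realizations $(K_0,\rho_0)$ and $(K_1,\rho_1)$ of the same datum give the same class in $\Pi_2(X)$.

As in Lemma \ref{parity}, the union of the two exteriors is zero in $H_3(\Gamma)=\Omega_3(B\Gamma)$. So it bounds a connected $4$-manifold over $B\Gamma$. Attach $S^1\times D^2\times I$ along a collar of the common torus. We obtain a cobordism $W$ between two copies of $S^3$, which contains an annulus $F$ from $K_0$ to $K_1$. The complement of $F$ maps to $B\Gamma$, and $(a,f)$ colours $F$.

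Since $x$ normally generates $\Gamma$, every element of $\pi_1(W)$ is represented by a circle in $W\setminus F$ with trivial monodromy in $\Gamma$. By surgery on such circles, we make $W$ simply connected. By Wall's theorem \cite{Wal}, after blowing up points away from $F$, it becomes the connected sum of $S^3\times I$ with copies of $\mathbb{CP}^2$ of both orientations.

Make $F$ transverse to the spheres $\mathbb{CP}^1$ in these summands, and remove neighbourhoods of the spheres. What remains of $F$ is a coloured surface in $S^3\times I$ with some balls removed. Hence the classes of $K_0$ and $K_1$ differ by the classes of the links on the new boundary spheres.

Each of these links is a union of Hopf fibres. So it is the closure of a full twist $\Delta$, on strands of either direction, coloured by a word $v$. The element $\ee(v)$ is the monodromy along the braid axis. The axis is another Hopf fibre and bounds a normal disc that misses $F$. Thus $\ee(v)=1$.

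Reducing $v$ to the empty word by the relations of $\As(X)$ gives a coloured tangle $\tau$ with boundary $v$. Let $\bar\tau$ be its reflection. Band moves give
$$[\hat\Delta]+[\bar\tau\tau]=[\bar\tau\Delta\tau].$$
Rotating $\tau$ through a full turn removes $\Delta$, and it translates the colouring of $\tau$ by $\ee(v)^{\pm1}=1$. So $[\bar\tau\Delta\tau]=[\bar\tau\tau]$. Hence $[\hat\Delta]=0$, as required. \qed

\end{document}
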